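\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact bounds on mixed valence and correlation energy in cobalt valence tautomers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high temperature form of Co(SQ)$_2$(phen) has been described, on the basis of a variational treatment of an Anderson model, as 28\% high spin Co(III), with a correlation energy of 0.2--0.3 eV. We replace these estimates by exact results, restoring the spins of the two semiquinone (SQ) radicals. We prove that resonance among high spin configurations always gives a sextet ground state, for arbitrary hopping, ligand field, Coulomb repulsion and vibronic coupling, and that the resonance energy equals the doublet--sextet gap. For a cubic site we obtain the spectrum in closed form, with two-sided bounds on the effect of the lower spin multiplets. The correlation energy is at most one half of the resonance energy for any set of ligand acceptor levels, and at most one third for two octahedrally placed chelates. Both constants are sharp. For the radical orbitals alone the fraction is 0.19 at 28\% admixture. Finally, we bound the magnetic moment from below in terms of the valence. With realistic hopping, and without spin-orbit coupling, the observed moment limits the admixture to 10--14\%.
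\end{abstract}

\maketitle

\section{Introduction}

Cobalt dioxolene complexes can be switched by heat, pressure or light between two electronic isomers \cite{adams93,adams96,review}. In Co(SQ)$_2$(phen) the low temperature form contains low spin Co(III), one semiquinone radical and one closed shell catecholate (Cat). The high temperature form is conventionally written as high spin Co(II) with two radicals.

In this paper we ask how far the second description can be wrong. LaBute, Kulkarni, Endres and Cox (LKEC) \cite{lkec} diagonalized an Anderson impurity Hamiltonian in fifteen determinants and found a 28\% admixture of high spin Co(III). They identified the accompanying energy gain, 0.2--0.3 eV, with correlation energy missing from density functional theory (DFT), and supported the admixture with a fit to the x-ray absorption near edge spectra (XANES) \cite{roux}. Since then, K$\beta$ and L-edge spectra have characterized this form as high spin Co(II) \cite{liang}, multireference calculations have addressed the exchange in a Co(II)--SQ complex \cite{gransbury}, and benchmarked functionals have been used to predict the equilibria \cite{zahir}. These studies treat particular compounds. Three questions about the mixed valent state itself remain.
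\begin{itemize}
\item[(1)] What is its spin? The basis of LKEC omits the radical spins. A later theory built on it takes the total spin to be $3/2$ \cite{zvezdin}.
\item[(2)] How much of the energy gain is correlation? A determinant can also delocalize an electron, so the comparison must be made with the best determinant.
\item[(3)] How large an admixture does the magnetic moment allow?
\end{itemize}

To answer them, (i) we reduce every spin sector to the fully polarized one, for any number of radicals; (ii) we solve the model for a cubic site, find the best determinant, and obtain sharp bounds on the correlation energy; and (iii) we turn the spectrum into an inequality between moment and valence.

The underlying mechanisms are well known. Hund's rule favors ferromagnetic kinetic exchange \cite{goodenough,kugel}, and hopping amplitudes factor into orbital and spin parts in double exchange \cite{ah}. Configuration interaction models relate exchange to charge transfer in bridged dimers and SQ biradicals \cite{tuczek,kirk}. Rigorous theorems on Hund's rule ferromagnetism \cite{kubo,llw}, including extensions to phonons \cite{miyao}, use positivity arguments that restrict the hopping. The argument given here needs no condition on the signs or phases of the metal--ligand hopping. To our knowledge it is new, as are the bounds in (ii) and (iii).

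Section II treats the spin, Sec.~III the spectrum, correlation energy and XANES, and Sec.~IV the moment. We conclude in Sec.~V. Spin-orbit coupling is omitted throughout.

\section{Spin of the Mixed Valent State}

\subsection{Model Hamiltonian}

We count holes relative to a full $3d$ shell and closed shell ligands. In the reference configuration the metal has $m$ holes and each of $k\le m$ radicals has one. For the tautomers $m=3$ and $k=2$. We take
\begin{equation}
H=H_0+\hat V+\hat V^\dagger,\qquad
\hat V=\sum_{i\gamma\sigma}t_{i\gamma}\,d^\dagger_{\gamma\sigma}l_{i\sigma},
\label{H}
\end{equation}
where $d^\dagger_{\gamma\sigma}$ creates a hole in metal orbital $\gamma$ and $l^\dagger_{i\sigma}$ creates one in the radical orbital of ligand $i$.

The term $H_0$ is any spin independent Hamiltonian of the $3d$ shell and the nuclei that involves the radical orbitals only through their occupation numbers. It may contain a ligand field of any symmetry, all intra-atomic Coulomb integrals, intersite repulsion, and anharmonic quantum vibrations. The $t_{i\gamma}$ may be complex and may depend on the nuclear coordinates. We assume that the partition functions are finite.

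As in Ref.~\cite{lkec}, neutral quinone is excluded, so a ligand holds at most one hole. In this section we also project onto high spin metal states, in which $n$ holes have spin $n/2$. All accessible valences are kept, including Co(IV).

\subsection{Reduction to the Polarized Problem}

Label the holes by a set $C$ of $m$ metal labels and by $1,\dots,k$. Let $A$ be the set of ligands that have given their hole to the metal. The states with a given $A$ are spanned by
\begin{equation}
\Psi={\cal N}_A\sum_\pi {\rm sgn}(\pi)\,\pi(\Phi\chi),\qquad
\Phi=\phi\prod_{i\notin A}l_i({\bf r}_i).
\end{equation}
Here $\pi$ runs over permutations of all labels. The function $\phi$ depends on the nuclei and is antisymmetric in the metal orbitals of the holes $C\cup A$. The spin function $\chi$ belongs to the space $W_A$ of functions symmetric in $C\cup A$, which is the high spin condition. The constant ${\cal N}_A$ is fixed by normalizing the states with all spins parallel.

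Let $O$ be the identity, $H_0$ or $\hat V$. It connects $A$ only to $A'=A$ or $A'=A\cup\{i\}$, and
\begin{equation}
\langle\Psi'|O|\Psi\rangle\propto\sum_\pi{\rm sgn}(\pi)
\langle\Phi'|O|\pi\Phi\rangle\langle\chi'|\pi\chi\rangle .
\end{equation}
No hole on a ligand outside $A'$ is moved. The spatial factor therefore vanishes unless $\pi$ fixes the labels of those ligands. Such a $\pi$ permutes only $C\cup A'$ and leaves $\chi'$ unchanged. Every surviving term thus has the same spin factor, and
\begin{equation}
\langle\Psi'|O|\Psi\rangle=
\langle\phi'|O_{\rm pol}|\phi\rangle\langle\chi'|\chi\rangle,
\label{factor}
\end{equation}
where ``pol'' denotes the problem with all spins parallel.

Every $W_A$ is a subspace of $W_\emptyset$. Hence Eq.~(\ref{factor}) says that $H$ is the operator $H_{\rm pol}\otimes1_{W_\emptyset}$ projected onto the subspace in which configuration $A$ carries a spin function from $W_A$.

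\subsection{Results}

Fix the total spin $S$ and its projection, and let $\nu_S$ be the dimension of this part of $W_\emptyset$. The Hamiltonian in this sector is a projection of $\nu_S$ copies of $H_{\rm pol}$. Projecting it further onto $A=\emptyset$ leaves $\nu_S$ copies of the pure valence problem. By the min-max principle, projection can only raise each ordered eigenvalue. Therefore
\begin{equation}
E_{\rm pol}\le E_S\le E_\emptyset,\qquad
\nu_Sz_\emptyset\le z_S\le\nu_Sz_{\rm pol},
\label{order}
\end{equation}
where $E$ is the lowest energy and $z$ is the partition function counting each spin multiplet once.

The smallest total spin in $W_A$ is $(m-k)/2+|A|$. The sector $S=(m-k)/2$ thus contains only $A=\emptyset$, and its lowest energy is exactly $E_\emptyset$. Define the resonance energy as $E_R=E_\emptyset-E_{\rm pol}$. For the tautomers,
\begin{equation}
E_{5/2}\le E_{3/2}\le E_{1/2},\qquad E_R=E_{1/2}-E_{5/2}.
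\label{gap}
\end{equation}
A sextet is always a ground state, and the entire resonance energy appears as a magnetic splitting. The transferred electron is antiparallel to the Co moment, as LKEC noted, but it can enter a radical orbital only if the electron already there is parallel to that moment.

There is also a parameter free bound at any temperature. We have $\nu_S=1,2,1$ for $S=1/2,3/2,5/2$, so the doublet population is $p=2z_\emptyset/Z$, with $Z$ the full partition function. Jensen's inequality, applied to $e^{-H/k_BT}$ in each pure valence eigenstate, shows that the Co(II) probability is at least $16z_\emptyset/Z=8p$. By Eq.~(\ref{order}) the quartet population is at most $4/3$ of the sextet population. The squared spin moment $\mu_s^2=4\langle{\bf S}^2\rangle$, in units of $\mu_B^2$, is then at least $3p+\frac{165}{7}(1-p)$. The thermal weight $w_T$ of the oxidized configurations therefore obeys
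\begin{equation}
w_T\le1-8p\le\tfrac{7}{18}(\mu_s^2-21).
\end{equation}
Any admixture raises $\mu_s^2$ above its value of 21 for uncoupled spins.

\section{Many Body Theory for a Cubic Site}

\subsection{Multiplets and Hybridization}

We now follow LKEC in fixing the nuclei, taking the Co site to be cubic, and keeping only $3d^7$ and $3d^6$. We remove the high spin projection, because transfer into lower spin multiplets is antiferromagnetic and competes with Eq.~(\ref{gap}). The high temperature isomer is defined by two $e_g$ holes coupled to a triplet, and all multiplets built on this core are kept. Their energies and the numbers of molecular states are
\begin{center}
\begin{tabular}{lcc}
Co multiplet & energy & states\\ \hline
$3d^7$, $^4T_1$ & $0$ & 48\\
$3d^6$, $^5T_2$ & $\Delta$ & 60\\
$3d^7$, doublets & $\ge D_7$ & 24\\
$3d^6$, triplets and singlets & $\ge\Delta+D_6$ & 120
\end{tabular}
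\end{center}
The 252 states form 9 sextets, 33 quartets and 33 doublets. We take $\Delta\ge0$, so that Co(II) predominates.

Put the oxygens of one planar chelate on the $+x$ and $+y$ axes, and those of the other on $-x$ and $+z$. Each radical $\pi$ orbital has equal amplitude on its two oxygens. It hybridizes, with strength $V$, with a single $t_{2g}$ combination,
\begin{equation}
a_1=\frac{d_{xz}+d_{yz}}{\sqrt2},\qquad
a_2=\frac{d_{yz}-d_{xy}}{\sqrt2}.
\end{equation}
Let $X_i=|a_i\rangle\langle a_i|$. Since $\langle a_1|a_2\rangle=1/2$, the matrix $X_1+X_2$ has eigenvalues $3/2,1/2,0$. We call its eigenvectors $a_+,a_-,a_0$.

A $3d^7$ state has one $t_{2g}$ hole, of spin ${\bf s}_t$, and two radical spins ${\bf s}_i$. Transfers from different ligands lead to orthogonal states. The anticommutation relations then give, on $3d^7$,
\begin{equation}
\hat V^\dagger\hat V=V^2\sum_i\left[1-X_i\left(\tfrac12+2{\bf s}_t\cdot{\bf s}_i\right)\right]\le\tfrac72V^2 .
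\label{VV}
\end{equation}
We assume $D_6,D_7\ge7V/2$ and write $D=D_6-V$.

\subsection{Energy Levels}

Within $^4T_1$ we may replace ${\bf s}_t$ by ${\bf S}_{\rm Co}/3$. The operator $P_i=\frac58+\frac12{\bf S}_{\rm Co}\cdot{\bf s}_i$ projects Co and radical $i$ onto combined spin 2, and $Q_i=1-P_i$ projects onto spin 1. Ligand $i$ contributes $V^2[P_i(1-X_i)+Q_i(1+X_i/3)]$ to Eq.~(\ref{VV}). Because Cat has no spin, the first term leads only to $^5T_2$ and the second only to Co triplets. We are thus led to
\begin{equation}
K(r)=\sum_i\left[P_i(1-X_i)+r\,Q_i(1+X_i/3)\right].
\end{equation}

Its eigenvalues $\kappa_j(r)$ are nondecreasing in $r$. In the sextets $P_i=1$, and in the doublets $P_i=0$, so
\begin{align}
S=\tfrac52:&\quad \kappa=2,\ \tfrac32,\ \tfrac12;\label{k6}\\
S=\tfrac12:&\quad \kappa=2r,\ \tfrac{13}{6}r,\ \tfrac52r.\label{k2}
\end{align}
In the two dimensional quartet spin space, $P_1+P_2$ equals $5/4$ for singlet radicals and $3/4$ for triplet radicals. We may therefore write $2P_{1,2}-1=(\sigma_z\pm\sqrt{15}\sigma_x)/4$ with Pauli matrices $\sigma$. Likewise $2X_{1,2}-1=(\tau_z\pm\sqrt3\tau_x)/2$ on the span of $a_\pm$. On that span,
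\begin{align}
48K={}&24+56r+(6-14r)\sigma_z-(12-4r)\tau_z\nonumber\\
&-(3+r)(\sigma_z\tau_z+3\sqrt5\,\sigma_x\tau_x).
\end{align}
This commutes with $\sigma_z\tau_z$ and splits into two $2\times2$ blocks. Together with the two states whose hole is in $a_0$, the quartets have
\begin{align}
\kappa={}&\tfrac14(5+3r),\quad \tfrac14(3+5r),\nonumber\\
&\tfrac1{48}\Big[21+55r\pm\sqrt{4(3+5r)^2+45(3+r)^2}\Big],\nonumber\\
&\tfrac1{48}\Big[27+57r\pm\sqrt{324(1-r)^2+45(3+r)^2}\Big].
\label{k4}
\end{align}

First keep only $^4T_1$ and $^5T_2$. A singular value decomposition of $\hat V$ reduces $H$ to two-level problems with coupling $V\sqrt{\kappa_j(0)}$. Each nonzero $\kappa$ gives levels at $-\epsilon(\kappa)$ and $\Delta+\epsilon(\kappa)$, where
\begin{equation}
\epsilon(\kappa)=\tfrac12\left(\sqrt{\Delta^2+4\kappa V^2}-\Delta\right).
\end{equation}
All other levels stay at $0$ or $\Delta$.

The sextets contain no other multiplets, so their energies are exact in the full space. The lowest has binding energy $E_R=\epsilon(2)$. In terms of its Co(III) weight $w\le1/2$,
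\begin{equation}
E_R=w\Omega,\quad \Delta=(1-2w)\Omega,\quad
\Omega=\frac{\sqrt2\,V}{\sqrt{w(1-w)}}.
\label{w}
\end{equation}

Now restore the lower spin multiplets. They do not couple to $^5T_2$. By Eq.~(\ref{VV}), the Hamiltonian within their subspace is at least $(7/2-\sqrt{7/2})V>\sqrt2V$. We can therefore eliminate all states outside $^4T_1$ exactly at any energy $-E<0$. Eliminating the $3d^7$ doublets lowers the $3d^6$ triplet and singlet block by at most $7V^2/(2D_7)\le V$. The resulting self-energy $-\Sigma(E)$ on $^4T_1$ satisfies
\begin{equation}
\frac{V^2K(0)}{E+\Delta}\le\Sigma(E)\le
\frac{V^2}{E+\Delta}K\!\left(\frac{E+\Delta}{E+\Delta+D}\right).
\label{sigma}
\end{equation}
By the inertia theorem for Schur complements, the number of levels below $-E$ equals the number of eigenvalues of $\Sigma(E)$ above $E$.

From now on set
\begin{equation}
r=\frac{E_R+\Delta}{E_R+\Delta+D},
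\end{equation}
and suppose that $r\le3/4$. All $\kappa_j(r)$ except the first in Eq.~(\ref{k6}) are then below 2. Equation (\ref{sigma}) at $E=E_R$ shows that no level lies below $-E_R$. For $E\le E_R$ the argument of $K$ in Eq.~(\ref{sigma}) is at most $r$. Counting levels in each spin sector gives
\begin{equation}
-\epsilon(\kappa_j(r))\le E_j\le-\epsilon(\kappa_j(0))
\label{levels}
\end{equation}
for the lowest six quartets and three doublets, with the $\kappa_j$ in decreasing order.

The condition $r\le3/4$ reads $w/(1-w)\ge2V^2/(9D^2)$. For $V=0.3$ eV and $D=2$ eV, an admixture of half a percent already guarantees a unique sextet ground multiplet.

\subsection{Correlation Energy}

The correlation energy $E_c$ is the amount by which the ground state lies below the best Slater determinant. LKEC compared it with the pure $3d^7$ determinant, which gives $E_R$. The two differ because single excitations can be absorbed, to first order, into the orbitals of a determinant \cite{thouless}.

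Consider any determinant in the model space, with arbitrary spin orientations. Let $\rho$ be its hole density matrix, with metal block $\rho_d$ and metal--ligand block $\rho_{dl}$. The number of metal holes has the generating function $\det[1+(\xi-1)\rho_d]$. Only three or four holes occur. Thus $\rho_d$ has three eigenvalues equal to 1, one equal to the Co(III) weight $u$, and the rest equal to 0.

Since $\rho^2=\rho$, we have $\rho_{dl}\rho_{dl}^\dagger=\rho_d-\rho_d^2$. Hence $\rho_{dl}$ has at most one nonzero singular value, $\sqrt{u(1-u)}$. The one-particle hopping matrix has norm $\sqrt{3/2}\,V$, so
\begin{equation}
\langle H\rangle\ge\Delta u-\sqrt6\,V\sqrt{u(1-u)}\ge-\epsilon(3/2).
\end{equation}
Equality holds for the polarized determinant with one minority electron in $a_-$ and the other in the bonding combination of $a_+$ with the ligands. Therefore $E_c=\epsilon(2)-\epsilon(3/2)$, or
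\begin{equation}
\frac{E_c}{E_R}=\frac{1-\sqrt{1-w(1-w)}}{2w}<\frac14 .
\label{Ec}
\end{equation}
At $w=0.28$ the ratio is 0.19. Note that $E_c$ is also the excitation energy of the second sextet.

The estimate of LKEC included tunneling into the higher ligand orbitals, so we need a bound that covers these as well. We work in their high spin space. The majority electrons are frozen, and two minority electrons move among three degenerate $t_{2g}$ orbitals and any number of ligand levels $\Delta_\alpha\ge0$, with arbitrary hopping. After the linear part of the Co repulsion is absorbed into $\Delta_\alpha$, the interaction is a penalty $U\ge0$ for having both electrons on the ligands. The two-valence model is $U=\infty$.

Let $e_1\ge e_2$ be the two largest one-particle binding energies. Since $U\ge0$, we have $E_R\le e_1+e_2\le2e_1$. Now occupy the lowest orbital together with a pure $t_{2g}$ orbital orthogonal to it. This determinant never pays $U$ and has energy $-e_1$. Thus
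\begin{equation}
E_c\le E_R-e_1\le\tfrac12E_R
\label{half}
\end{equation}
for every $U$ and every hybridization.

For the octahedral placement of two equivalent chelates and $U=\infty$ we can do better. Define the $3\times3$ matrix
\begin{equation}
\Gamma(E)=\sum_\alpha\frac{|t_\alpha\rangle\langle t_\alpha|}{E+\Delta_\alpha},
\end{equation}
where $t_\alpha$ is the vector of hopping amplitudes to level $\alpha$. Its eigenvalues $g_1\ge g_2\ge g_3$ are nonincreasing in $E$. Eliminating the ligands in the one- and two-electron problems gives
\begin{equation}
e_1=g_1(e_1),\qquad E_R=g_1(E_R)+g_2(E_R).
\end{equation}

Each ligand $\pi$ orbital is even or odd under exchange of the two oxygens. Even orbitals couple to $a_i$. Odd ones couple to $(d_{xz}-d_{yz})/\sqrt2$ or $(d_{yz}+d_{xy})/\sqrt2$. Let $f\pm h$ be the sums of $|t_\alpha|^2/(E+\Delta_\alpha)$ over the even and odd orbitals of one ligand. In the basis $d_{xz},d_{yz},d_{xy}$,
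\begin{equation}
\Gamma=\begin{pmatrix}f&h&0\\h&2f&-h\\0&-h&f\end{pmatrix}.
\end{equation}
Its eigenvalues are $f$ and $\frac32f\pm\sqrt{f^2/4+2h^2}$, so $g_2=f\le g_1/2$. Using $e_1\le E_R$, we find $E_R\le\frac32g_1(E_R)\le\frac32e_1$. Hence
\begin{equation}
E_c\le\tfrac13E_R .
\label{third}
\end{equation}

Both constants are sharp. At $U=\infty$ the ligand parts of the two orbitals of a determinant must be linearly dependent. One orbital can then be chosen purely $t_{2g}$, so the best determinant has energy exactly $-e_1$. For weak hopping, $E_c/E_R$ tends to $g_2(0)/[g_1(0)+g_2(0)]$. This equals $1/2$ for two equal channels with orthogonal $t_{2g}$ partners, and $1/3$ for the octahedron with $h=0$.

A resonance energy of 0.2--0.3 eV thus contains at most 0.07--0.10 eV of correlation energy in the octahedral model. If it comes from the radical orbitals alone, it contains 0.04--0.06 eV. Correlation in the low temperature form can only reduce the relative gain. These bounds concern the energy inaccessible to a determinant; they do not limit the other errors of an approximate density functional.

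\subsection{XANES Calculation}

We use the approximations of LKEC: equal $1s$--$3d$ matrix elements, orbital independent repulsion $U$ between parallel spins, and a core hole attraction $U_{dc}$. The charge transfer energy in the final state is $\Delta'=\Delta+U_{dc}-U$. We sum intensities over the five orbitals and write
\begin{equation}
w=\sin^2\theta,\qquad \Delta'+i\sqrt8\,V=\Omega'e^{2i\theta'} .
\end{equation}

In the polarized ground state only a minority electron can be added. If it enters $a_0$ or an $e_g$ orbital, it is a spectator, and the two-level problem recurs with $\Delta'$ in place of $\Delta$. Each of these three orbitals gives a main line of weight $\cos^2(\theta-\theta')$ and a satellite, higher by $\Omega'$, of weight $\sin^2(\theta-\theta')$. This is the familiar interference between initial and final state mixing \cite{laan}.

The orbitals $a_\pm$ are vacant only in the Co(III) component. Filling them gives unhybridized satellite states of total weight $w$. The satellite fraction of the pre-edge is therefore
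\begin{equation}
I_{\rm sat}=\frac{3\sin^2(\theta-\theta')+w}{3+w}.
\label{sat}
\end{equation}
For $V=0.3$ eV and the observed separation $\Omega'\simeq2.7$ eV \cite{roux,lkec}, this is 0.22 at $w=0.28$ and 0.07 at $w=0.11$.

If instead $a_1=a_2$, as for coplanar chelates, a single orbital hybridizes with strength $\sqrt2V$. The ground state can then be chosen as one determinant. There are again three spectator orbitals, and the line positions and weights are unchanged. The satellite is thus a measure of charge transfer, but it cannot establish multiconfiguration character.

\section{Magnetic Moment}

Without spin-orbit coupling, the spin and orbital susceptibilities add, and the latter is nonnegative. The effective moment, in units of $\mu_B$, then satisfies
\begin{equation}
\mu_{\rm eff}^2\ge4\langle{\bf S}^2\rangle\ge
\frac{105+30u_{3/2}+3u_{1/2}}{3+2u_{3/2}+u_{1/2}}\equiv\mu_{\min}^2 .
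\label{mu}
\end{equation}
The second relation is an identity when $u_S=z_S/z_{5/2}$. It remains true when the $u_S$ are upper bounds on these ratios, provided $\mu_{\min}^2\ge15$. Indeed, removing weight from quartets and doublets, which have $4{\bf S}^2\le15$, cannot lower an average that is at least 15.

To obtain such bounds, let $x=\sqrt{2w(1-w)}\,V/k_BT$. For $\kappa\le2$,
\begin{equation}
E_R-\epsilon(\kappa)=\frac{(2-\kappa)V^2}{E_R+\epsilon(\kappa)+\Delta}
\ge\left(1-\frac\kappa2\right)x\,k_BT .
\end{equation}
With Eq.~(\ref{levels}), this controls the lowest six quartets and three doublets. By interlacing, the other 27 quartets and 30 doublets have energies of at least $\min(\Delta,\sqrt2V)$. Since $E_R+\Delta\ge\sqrt2V$, they lie at least $\sqrt2V$ above the ground state. Finally, Eq.~(\ref{Ec}) places the second sextet at most $xk_BT/(2+\sqrt3)<0.27xk_BT$ above it. We may therefore take
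\begin{equation}
u_S=\frac{\sum_je^{-[1-\kappa_j(r)/2]x}}{1+e^{-0.27x}}
+n_Se^{-\sqrt2V/k_BT},
\label{u}
\end{equation}
with $n_{3/2}=27$, $n_{1/2}=30$, and the $\kappa_j$ of Eqs.~(\ref{k4}) and (\ref{k2}), respectively.

As $w$ increases toward $1/2$ at fixed $V$, $x$ increases and $r$ decreases. The ratio $e^{-cx}/(1+e^{-0.27x})$ decreases with $x$ whenever $c\ge0.135$. Thus $\mu_{\min}$ increases with $w$ once all quartet and doublet $\kappa_j$ are below 1.73, which holds for $r\le1/2$. If $\mu_{\min}$ exceeds the measured moment at such a weight $w_*$, the whole interval $w_*\le w\le1/2$ is excluded.

We now estimate the parameters. Harrison's rules \cite{harrison}, which LKEC also used, give $V_{pd\pi}\simeq0.56$ eV at a Co--O distance of 2.05~\AA. Then $V=\sqrt2\,c_{\rm O}V_{pd\pi}$ is 0.2--0.4 eV for an oxygen weight $c_{\rm O}^2$ of 0.07--0.25. For comparison, inserting $w=0.28$ and $E_R=0.2$--0.3 eV into Eq.~(\ref{w}) gives $V=0.23$--0.34 eV. We take $D_6=2.3$ eV and $D_7=1.4$ eV, roughly 80\% of the values given by free ion parameters \cite{griffith}.

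LKEC also quote an approximate charge transfer gap of magnitude 0.05 eV. If that were our $\Delta$, a weight of 0.28 would require $V\simeq0.04$ eV. The moment would not exclude this case, but such a hopping is far below Harrison's value, and the radical orbitals would supply only $E_R\simeq0.03$ eV.

\begin{table}[t]
\caption{Values from Eqs.~(\ref{w}), (\ref{Ec}), (\ref{mu}) and (\ref{u}) at 300 K. Energies are in eV, and moments are rounded down. At each $w_*$ we have $r<1/2$ and $\mu_{\min}>5.2$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 &\multicolumn{3}{c}{$w=0.28$}&\multicolumn{2}{c}{$w=w_*$}\\
$V$&$E_R$&$E_c$&$\mu_{\min}$&$w_*$&$\mu_{\min}$\\ \hline
0.2&0.176&0.034&5.45&0.14&5.20\\
0.3&0.265&0.050&5.62&0.11&5.24\\
0.4&0.353&0.067&5.71&0.10&5.24
\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table}

The phen complex has a moment of about $5.1\,\mu_B$ near room temperature \cite{adams93}, and we adopt $5.2\,\mu_B$ at 300 K as a ceiling. Table~\ref{tab} shows that a 28\% admixture exceeds it for each of the three hoppings. Within the model, the admixture must be below 10--14\%. For $V=0.3$ eV, Eq.~(\ref{sat}) then allows about 7\% of the pre-edge intensity in the satellite. Any excess would need another source, such as direct transitions into ligand $\pi^*$ orbitals, which are known in manganese complexes \cite{roemelt}.

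Applying this limit to the real molecule involves assumptions. Spin-orbit coupling usually raises the room temperature moment of a more than half filled shell, but we have not proved that it does so here. A strong noncubic field, vibronic localization on one ligand, or transfer toward Co(I) could lower the moment and weaken the limit. The results of Sec.~II already allow for the first two of these effects.

\section{Conclusions}

We have obtained exact relations among the spin, valence and correlation energy of the high temperature tautomer. Resonance among high spin valences gives a ground state of maximal spin for any hopping, ligand field and vibronic coupling, and its energy is the doublet--sextet gap. For a cubic site, the sextet survives the competing antiferromagnetic channels at any appreciable admixture.

The mixed valent state is multiconfigurational, as LKEC argued, but most of its binding is available to a single determinant. The remainder is at most one half for arbitrary hybridization and one third for octahedral chelates, and is given by Eq.~(\ref{Ec}) for the radical orbitals. Taking their resonance energy at face value, the octahedral model removes at most 0.1 eV from their 0.6 eV DFT energy difference.

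Finally, the admixture has an unavoidable magnetic signature. Within the cubic model, the measured moment allows at most half of the proposed Co(III) weight for the hoppings considered. Locating the quartet levels by inelastic neutron scattering would test Eq.~(\ref{levels}) directly.

\end{document}
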